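# Nonperturbative quantum diffusion in spontaneous Floquet states: time diffusion, Nambu-Goldstone tops, and the time operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact many-body evolution of a spontaneous Floquet state of $N$ bosons up to times of order $\sqrt N$, where the linear theory of its Floquet-Nambu-Goldstone (FNG) modes breaks down. The state may break a non-abelian compact group together with time-translation symmetry, and may have infinitely many Bogoliubov modes. Assuming linear stability and the absence of three-wave resonances, we prove that the dynamics converges in norm to that of a quantum top. All reduced density matrices become mixtures of condensates that follow geodesics of the susceptibility matrix with random initial charges. This law extends the ballistic motion of the FNG amplitudes to finite displacements and gives a closed formula for time diffusion. We also construct, in the physical Fock space, an integer Floquet charge conserved on this time scale and a covariant time observable. All assumptions are verified for a spinor condensate in a ring.

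## 1 Introduction

In a finite system, the breaking of a continuous symmetry is transient. The broken state has a spread in the conserved charge, and its components move along the symmetry orbit at different velocities. This is the origin of the phase diffusion of a condensate [3] and of the quantum diffusion of a soliton [4]. For rotations, it leads to the rotor descriptions of antiferromagnets and spinor condensates [5–7].

Time translations can be broken too. A spontaneous Floquet state oscillates periodically under a time-independent Hamiltonian [2]. Muñoz de Nova and Sols [1] showed that it has a temporal FNG mode, whose amplitude acts as a time operator conjugate to a Floquet charge. They found that the FNG amplitudes grow ballistically, with velocities fixed by a thermodynamic susceptibility. Their theory is linear in the fluctuations and assumes commuting generators. They left the nonperturbative diffusion and the non-abelian case open.

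Existing theorems on the mean-field limit do not settle these questions. General results [8–10] have errors that grow at least exponentially in time. A recent result achieves linear growth of the error for a homogeneous condensate with finitely many excitations [11]. In all of them, a single condensate carries quasi-free fluctuations. At $t\sim\sqrt N$, however, the FNG displacement and the accumulated effect of the cubic interaction are both of order one.

In this work, we solve both problems on this time scale for stable, nonresonant Floquet states in the mean-field regime. We superpose condensates over the broken-symmetry orbit and average the cubic interaction. The Floquet spectrum is typically dense, so the averaging has small divisors. We handle them without any Diophantine condition.

Section 2 states the assumptions. Section 3 derives the effective dynamics (Theorem 1). Section 4 obtains the diffusion law (Theorem 2) and the time operator. Section 5 gives an explicit example, and Section 6 compares our results with the literature. Technical points are collected in the Appendices.

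## 2 Stable spontaneous Floquet states

We consider bosons with a separable one-particle space $\mathfrak h$ and the Fock-space Hamiltonian ($\hbar=1$)

$$H=\sum_i h_i+\frac1N\sum_{i<j}w_{ij}.\tag{1}$$

Here $h$ is self-adjoint, and $w$ is bounded, self-adjoint and symmetric under exchange. This covers continuum gases with bounded potentials and Bose-Hubbard models, with or without spin. The mean-field energy is $E=\langle\Psi,h\Psi\rangle+\frac12\langle\Psi^{\otimes2},w\Psi^{\otimes2}\rangle$. We call $i\partial_t\Psi=\delta E/\delta\Psi^*$ the Gross-Pitaevskii (GP) equation.

Let $G$ be a compact connected Lie group of symmetries of $h$ and $w$, acting as $e^{-i\alpha\cdot T}$ with bounded generators $T_a$. We append the Floquet phase to form $\mathcal G=G\times S^1$, with points $x=(g,\phi)$, identity $e$ and dimension $r$. We fix a bi-invariant metric with volume $dx$. The left-invariant vector fields $\partial_a$ form an orthonormal basis that includes $\partial_\phi$, and they identify the Lie algebra with $\mathbb R^r$. Repeated indices are summed.

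**(A1) Orbit.** The map $\Psi_0(x)=g\Psi_0(\phi)$ is a smooth embedding of $\mathcal G$ in the unit sphere of $\mathfrak h$, with values in the domain of $h$. There is a vector $\lambda$, with $\lambda^\phi=\omega\ne0$, such that $\Psi_0(xe^{t\lambda})$ solves the GP equation for every $x$. The charge vector $Q_a=\langle\Psi_0,T_a\Psi_0\rangle$ vanishes on commutators of the Lie algebra.

The embedding condition makes the temporal mode genuine in the sense of Ref. [1]. The last condition is automatic for abelian $G$, and for $U(1)\times SU(2)$ it means zero mean spin. It makes $Q$ invariant under the adjoint action and hence, by charge conservation, independent of $\phi$. We complete $Q$ with the Floquet charge $Q_\phi=F$, the angular average of $A(\phi)=\langle\Psi_0,i\partial_\phi\Psi_0\rangle$.

**(A2) Linear stability.** There are invertible real-linear maps $S(x)=gS(\phi):\mathbb C^r\oplus\ell^2\to\mathfrak h$ that preserve $\mathrm{Im}\langle\cdot,\cdot\rangle$. They are smooth in operator norm, and their antilinear parts are smooth in Hilbert-Schmidt norm. Writing their argument as $((X+iP)/\sqrt2,\,b)$, they send a pure $X$ vector to $X^a\partial_a\Psi_0$. In the frame $S(xe^{t\lambda})$, the linearized GP equation has the Hamiltonian

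$$\mathbb H=\tfrac12M^{ab}P_aP_b-P\cdot[\lambda,X]+\sum_j\varepsilon_j b_j^\dagger b_j .\tag{2}$$

The matrix $M$ is real and symmetric and commutes with $\mathrm{ad}_\lambda=[\lambda,\cdot\,]$. The quasi-energies $\varepsilon_j$ are real, and each has finite multiplicity.

Apart from the commutator term and the regularity conditions, this is the mode decomposition of Ref. [1]. Suppose that the orbit lies in a smooth family labelled by commuting charges. Differentiating the family with respect to $Q_b$ gives a linear solution with $P_a=\delta_{ab}$ and secular term $t\,\partial\lambda/\partial Q_b$. Thus $M^{ab}=\partial\lambda^a/\partial Q_b$ is the susceptibility matrix $\partial^2E/\partial Q_a\partial Q_b$.

**(A3) No three-wave resonance.** Let $\rho$ run over the eigenvalues of $-i\,\mathrm{ad}_\lambda$, which include zero. Take any three numbers, each of the form $\rho$ or $\pm\varepsilon_j$. If their sum belongs to $\omega\mathbb Z$, then it is zero, and it contains either no quasi-energy or just a pair $\varepsilon_j-\varepsilon_l$ with $\varepsilon_j=\varepsilon_l$.

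No lower bound on the nonresonant sums is required, and neither is energetic stability. For finitely many modes, Appendix B derives (A2) from ordinary Floquet stability and (A3).

## 3 Nonperturbative $(t,\phi)$ formalism

We set $\delta=N^{-1/2}$ and $\|\eta\|_l=\|(\hat N+1)^{l/2}\eta\|$, where $\hat N$ is the number operator. By a *quadratic operator* we mean one with a bounded one-body part and a Hilbert-Schmidt pairing part, plus a constant. We use two standard facts [10,17,18].

- A quadratic operator is bounded from $\|\cdot\|_{l+2}$ to $\|\cdot\|_l$. A smooth family of them, with or without an added term $\sum_ih_i$, generates a propagator that implements the classical linear flow.
- A symplectic map with Hilbert-Schmidt antilinear part has a unitary implementer. It is unique up to a phase and bounded in every $\|\cdot\|_l$.

### 3.1 Moving frame

The Fock space over $\mathbb C^r\oplus\ell^2$ is $L^2(\mathbb R^r)\otimes\mathcal F_B$, where $\mathcal F_B$ describes the Bogoliubov modes. The vacuum of the first factor is $\chi(P)=\pi^{-r/4}e^{-P^2/2}$.

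Let $\hat S(x)$ implement $S(x)$. We obtain it by integrating the quadratic generator of $S(\phi)$, adjusting a constant to make the result periodic, and applying the second quantization of $g$. With $W(f)=e^{a^\dagger(f)-a(f)}$, we define

$$U(x)=e^{i\beta(x)}\,W\big(\sqrt N\Psi_0(x)\big)\,\hat S(x).\tag{3}$$

The characters of $\mathcal G$ form a full lattice among the vectors that vanish on commutators. We can therefore choose a character whose weight $q$ satisfies $q-NQ=O(1)$. We take $e^{i\beta}$ to be this character times $\exp[iN\int_0^\phi(A-F)\,d\phi']$.

For a smooth path $f$,

$$iW^\dagger\partial W=\mathrm{Re}\langle f,i\partial f\rangle+a^\dagger(i\partial f)+a(i\partial f).$$

By (A2), $\hat S^\dagger[a^\dagger(i\partial_a\Psi_0)+a(i\partial_a\Psi_0)]\hat S=P_a$. Hence

$$D_a\equiv iU^\dagger\partial_aU=\delta^{-1}P_a+B_a,\qquad B_a=i\hat S^\dagger\partial_a\hat S+NQ_a-q_a .\tag{4}$$

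Each $B_a$ is a quadratic operator that depends only on $\phi$, smoothly and with bounds uniform in $N$.

We now expand $U^\dagger HU$ in the fluctuations. The GP equation turns the linear term into $\delta^{-1}\lambda\cdot P$. The quadratic term is $i\lambda^a\hat S^\dagger\partial_a\hat S+\mathbb H$ plus a constant (Appendix A). This gives the exact identity

$$U^\dagger HU=E_N+\lambda^aD_a+\mathbb H+\delta H_3+\delta^2H_4,\tag{5}$$

with $E_N=NE+O(1)$ real. The operator $H_n$ has degree at most $n$ in the mode operators and depends smoothly on $\phi$ alone. Since $w$ is bounded, $H_n$ is bounded from $\|\cdot\|_{l+n}$ to $\|\cdot\|_l$.

### 3.2 Collective states

For a function $\xi(x)$ with values in $L^2(\mathbb R^r)\otimes\mathcal F_B$, we define the many-body state

$$J\xi=(4\pi\delta^2)^{-r/4}\int dx\;U(x)\xi(x).\tag{6}$$

Let $L_a=-i\partial_a$ and $p_a=\delta L_a$. Integration by parts gives $J(D_a\xi)=J(L_a\xi)$, that is,

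$$J(P_a\xi)=J(p_a\xi)-\delta\,J(B_a\xi).\tag{7}$$

This rule trades the charge fluctuations $P_a$ for momenta on the group.

We first bound $J$. With $f_1=f/\|f\|$, one has $[a(f_1),W(f)]=\|f\|W(f)$. Iterating $r+1$ times and using that $\Psi_0$ is an embedding, we find

$$|\langle U(x)\eta,U(x')\eta'\rangle|\le C\,[1+\mathrm{dist}(x,x')/\delta]^{-r-1}\|\eta\|_{r+1}\|\eta'\|_{r+1}.\tag{8}$$

The kernel has integral $O(\delta^r)$, so the Schur test yields

$$\|J\xi\|^2\le C\int dx\,\|\xi(x)\|_{r+1}^2 .\tag{9}$$

For nearby points, Eq. (4) and Duhamel's formula give

$$U(x)^\dagger U(xe^{\delta y})\eta=e^{-iy\cdot P}\eta+O\big(\delta(1+|y|)^3\|\eta\|_2\big).\tag{10}$$

Next, we restrict the fluctuations. Let $\mathcal F_0\subset\mathcal F_B$ be spanned by the occupation states with at most a given number of quanta, all in a given finite set of quasi-energy levels. The operator $p^2=\sum_ap_a^2$ is $-\delta^2$ times the Laplacian, and it commutes with every $p_a$. A *window* $\mathcal W$ is the spectral subspace $p^2\le R^2$ of $L^2(\mathcal G;\mathcal F_0)$, with $R$ and $\mathcal F_0$ independent of $N$.

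A window is finite-dimensional and invariant under the $p_a$. On it, $\|p_a\|\le R$ and $[p_a,p_b]=O(\delta)$. Constants below may depend on the window, and $o(1)$ refers to $N\to\infty$.

We compute the overlap of $J(\chi\psi')$ and $J(\chi\psi)$ for unit vectors $\psi'\in L^2(\mathcal G;\mathcal F_0)$ and $\psi\in\mathcal W$. Put $x'=xe^{\delta y}$ in the double integral. By Eq. (8), points farther apart than $Y\delta$ contribute $O(1/Y)$. For $|y|\le Y$ we use Eq. (10), together with $\langle\chi,e^{-iy\cdot P}\chi\rangle=e^{-y^2/4}$ and $\psi(xe^{\delta y})=(e^{iy\cdot p}\psi)(x)$. Letting $N\to\infty$ and then $Y\to\infty$,

$$\langle J(\chi\psi'),J(\chi\psi)\rangle=\int\frac{dy\,e^{-y^2/4}}{(4\pi)^{r/2}}\langle\psi',e^{iy\cdot p}\psi\rangle+o(1)=\langle\psi',e^{-p^2}\psi\rangle+o(1).\tag{11}$$

For the last equality, expand the exponential. The $p_a$ commute up to $O(\delta)$ in each term, and the series is dominated by $e^{CR|y|}$. The errors are uniform in $\psi$ and $\psi'$. Therefore

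$$\mathcal V\psi\equiv J\big(\chi\,e^{p^2/2}\psi\big)\tag{12}$$

is an asymptotic isometry of $\mathcal W$ into the physical Fock space.

### 3.3 Effective Hamiltonian

We define

$$K_0=\lambda\cdot L+\sum_j\varepsilon_jb_j^\dagger b_j,\qquad K_{\rm top}=\tfrac12M^{ab}p_ap_b .$$

These operators commute, because $M$ commutes with $\mathrm{ad}_\lambda$.

The term $P\cdot[\lambda,X]$ in Eq. (2) generates rotations of $\mathbb R^r$, so it annihilates $\chi$. Let $\zeta(x)$ be a smooth function with values in a finite span of occupation states. Using Eq. (5), and applying Eq. (7) twice to $P_aP_b$, we obtain exactly

$$\begin{aligned}(H-E_N)J(\chi\zeta)={}&J\big(\chi(K_0+K_{\rm top})\zeta\big)+\delta^2J(H_4\chi\zeta)\\&+\delta\,J\Big(\big[H_3-\tfrac12M^{ab}(B_aP_b+B_bp_a)\big]\chi\zeta\Big).\end{aligned}\tag{13}$$

The square bracket has total degree at most three in $X,P,p,b,b^\dagger$. Since $(X^a+iP_a)\chi=0$, a polynomial in $X,P$ acts on $\chi$ as a polynomial in $P$ of no higher degree.

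For $\zeta=\psi\in\mathcal W$, we replace these $P$'s one at a time by $p$'s and move the latter to the right. By Eqs. (7) and (9), each step costs $O(\delta)$. Hence

$$(H-E_N)J(\chi\psi)=J\big(\chi[K_0+K_{\rm top}+\delta V]\psi\big)+O(\delta^2)\|\psi\|,\tag{14}$$

where

$$V=\sum_{|\alpha|\le3}V_\alpha(\phi)\,p^\alpha .$$

The $p^\alpha$ are ordered monomials. The smooth coefficient $V_\alpha:\mathcal F_0\to\mathcal F_B$ has degree at most $3-|\alpha|$ in $b,b^\dagger$. It depends on $N$ only through the bounded constants $NQ_a-q_a$, and does so affinely.

### 3.4 Averaging

We choose complex combinations of the $p_a$ that diagonalize $\mathrm{ad}_\lambda$, and expand $V$ in terms proportional to $e^{im\phi}|\mathbf n'\rangle\langle\mathbf n|\,p^\alpha$. Each term is an eigenvector of $[K_0,\cdot\,]$, with eigenvalue

$$\Delta=m\omega+\varepsilon\cdot(\mathbf n'-\mathbf n)+\alpha\cdot\rho .$$

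By the degree bound, $\Delta-m\omega$ is a sum of the kind considered in (A3). Thus $\Delta=0$ forces $m=0$, and forces $\mathbf n'$ to have the same number of quanta as $\mathbf n$ in every level.

Let $\bar V$ be the sum of these finitely many resonant terms. It is a polynomial in $p$ with constant matrix coefficients on $\mathcal F_0$. It preserves $\mathcal W$ and commutes with $K_0$, $L_\phi$ and $p^2$. We put

$$K=K_0+K_{\rm top}+\delta\bar V.\tag{15}$$

To avoid small divisors, we truncate before dividing. Fix $\kappa>0$. The $V_\alpha(\phi)$ are smooth maps on a finite-dimensional space, and their values contain boundedly many quanta. We can therefore write $V=V_{\rm fin}+V_{\rm rem}$, where:

- $V_{\rm fin}$ consists of a finite, $N$-independent set of terms that includes those of $\bar V$;
- $\|J(\chi V_{\rm rem}\psi)\|\le\kappa\|\psi\|$ on $\mathcal W$, by Eq. (9).

Let $Z$ be the sum of the nonresonant terms of $V_{\rm fin}$, each multiplied by $-1/\Delta$. On $\mathcal W$,

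$$[K_0,Z]=\bar V-V_{\rm fin},\qquad Z=O_\kappa(1),\qquad [K_{\rm top},Z]=O_\kappa(\delta).$$

Define $J_Z\psi=J(\chi(1+\delta Z)\psi)$. We apply Eq. (14) to $\psi$ and Eq. (13) to $Z\psi$. The contribution of $V_{\rm fin}-\bar V$ cancels, leaving

$$\|(H-E_N)J_Z-J_ZK\|\le\kappa\delta+C_\kappa\delta^2 .$$

Since $K_0+K_{\rm top}$ is self-adjoint, $\|e^{-itK}\|\le e^{C\delta|t|}$. For $|t|\le\tau_0/\delta$, Duhamel's formula and $J_Z\psi=J(\chi\psi)+O_\kappa(\delta)\|\psi\|$ then give

$$\|e^{-it(H-E_N)}\mathcal V-\mathcal Ve^{-itK}\|\le C\kappa+C_\kappa\delta .\tag{16}$$

Here we used that $K$ commutes with $e^{p^2/2}$. The constant $C$ does not depend on $\kappa$. The left side therefore tends to zero, as we see by taking first $N\to\infty$ and then $\kappa\to0$.

It remains to make $K$ self-adjoint. Write $\bar V=V'+iV''$ with $V',V''$ self-adjoint, and evolve a unit vector with $K$ in the slow time $\tau=\delta t$. Then

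$$\frac{d}{d\tau}\|\psi\|^2=2\langle\psi,V''\psi\rangle,\qquad\frac{d}{d\tau}\langle\psi,V''\psi\rangle=O(1),$$

because $[K_0,V'']=0$ and $[K_{\rm top},V'']=O(\delta)$.

On the other hand, Eqs. (11) and (16) and the unitarity of $e^{-itH}$ imply $\|\psi(\tau)\|^2=1+o(1)$, uniformly in the initial vector. Hence $2\tau\|V''\|\le C\tau^2+o(1)$ for each $\tau\in(0,1]$, and so $\|V''\|\to0$. Replacing $\bar V$ by $V'$ thus changes the propagator by $o(1)$, and we make this replacement from now on. We have proved:

**Theorem 1.** *Assume (A1)–(A3). For every window and every $\tau_0>0$, one has $\|\mathcal V^\dagger\mathcal V-1\|\to0$ and*

$$\lim_{N\to\infty}\ \sup_{|t|\le\tau_0\sqrt N}\big\|e^{-it(H-E_N)}\mathcal V-\mathcal V\,e^{-itK}\big\|=0,\tag{17}$$

*where $K$ is the self-adjoint operator (15) and the norms are operator norms on the window.*

## 4 Quantum diffusion of the FNG modes

### 4.1 Geodesic law

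We now start from a condensate with arbitrary fluctuations,

$$\Xi(t)=e^{-itH}\,W\big(\sqrt N\Psi_0(e)\big)\Phi .$$

Here $\Phi$ is any fixed unit vector with all $\|\Phi\|_l$ finite. For a bounded $k$-body operator $O$, let $\hat O$ be $N^{-k}$ times its sum over ordered $k$-tuples of distinct particles. The reduced density matrices are defined by $\mathrm{tr}(O\gamma^{(k)})=\langle\Xi,\hat O\,\Xi\rangle$.

Let $\mathcal P$ be the joint distribution in $\Phi$ of the commuting operators $a^\dagger(i\partial_a\Psi_0)+a(i\partial_a\Psi_0)$, taken at $x=e$. Let $x_p(\tau)$ solve the Euler equations

$$\frac{dx}{d\tau}=x\,\Omega,\qquad\frac{dp}{d\tau}=[p,\Omega],\qquad\Omega=Mp,\tag{18}$$

starting from $x=e$ with momentum $p$. This is the Hamiltonian flow of $\frac12M^{ab}p_ap_b$ on $T^*\mathcal G$. For invertible $M$, its trajectories are the geodesics of the left-invariant metric $M^{-1}$ [20], which may be indefinite.

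**Theorem 2.** *Assume (A1)–(A3). For every $k$ and $\tau_0$, uniformly for $|t|\le\tau_0\sqrt N$,*

$$\mathrm{tr}\,\Big|\gamma^{(k)}(t)-\int\mathcal P(dp)\,\big(|\Psi_{p,t}\rangle\langle\Psi_{p,t}|\big)^{\otimes k}\Big|\longrightarrow0,\qquad\Psi_{p,t}=\Psi_0\big(x_p(t/\sqrt N)\,e^{t\lambda}\big).\tag{19}$$

The proof has four steps. It uses the semiclassical calculus on the compact manifold $\mathcal G$, with $\delta$ as Planck constant [19]. In particular, a smooth compactly supported function of $p^2$ has that function as its principal symbol, and $i/\delta$ times a commutator quantizes the Poisson bracket up to $O(\delta)$.

*Initial state.* Write $\Xi(0)=U(e)\eta$. In the $P$ representation, $\mathcal P(dp)=\|\eta(p)\|^2dp$. We approximate $\eta$ in norm by some $f\in C_c^\infty(\mathbb R^r;\mathcal F_0)$, with $\mathcal F_0$ large enough. There is a Schwartz function $f_0$ such that

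$$f(P)=\chi(P)\int dy\,e^{-iy\cdot P}f_0(y).$$

Set $\xi(e^{\delta y})=(4\pi)^{r/4}\delta^{-r/2}f_0(y)$, smoothly cut off to a fixed neighborhood of $e$. Equation (10) and dominated convergence give $J(\chi\xi)=U(e)f+o(1)$.

The semiclassical measure of this concentrating profile is a point mass at $e$ times $e^{p^2}\|f(p)\|^2dp$. Choose a smooth compactly supported cutoff $\Theta(p^2)$ equal to one on the support of $f$. Then $\|\xi-\Theta(p^2)\xi\|\to0$, and $\psi=e^{-p^2/2}\Theta(p^2)\xi$ belongs to a window. By Eq. (9),

$$\mathcal V\psi=U(e)f+o(1).$$

The semiclassical measure of $\psi$ is the point mass at $e$ times $\|f(p)\|^2dp$.

*Observables.* Take $\|O\|\le1$ and put $O_{\rm cl}(x)=\langle\Psi_0^{\otimes k},O\Psi_0^{\otimes k}\rangle$. Shifting the fields gives $U^\dagger\hat OU=O_{\rm cl}+O(\delta)$, as a map from $\|\cdot\|_{l+2k}$ to $\|\cdot\|_l$. For bounded $\psi'\in\mathcal W$, Eqs. (9) and (11) yield

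$$\langle\mathcal V\psi',\hat O\mathcal V\psi'\rangle=\langle e^{-p^2/2}\psi',O_{\rm cl}\,e^{p^2/2}\psi'\rangle+o(1)=\langle\psi',O_{\rm cl}\psi'\rangle+o(1).\tag{20}$$

The last equality holds because the compression of $O_{\rm cl}$ to $\mathcal W$ commutes with $p^2$ up to $O(\delta)$. All errors are uniform in $O$.

*Transport.* Write $e^{-itK}\psi=e^{-itK_0}\tilde\psi(\tau)$, so that

$$i\delta\,\partial_\tau\tilde\psi=(K_{\rm top}+\delta\bar V)\tilde\psi .$$

Let $a_s$ be a compactly supported scalar symbol composed with the flow (18) for time $\tau-s$. The flow is complete because it conserves $|p|$.

Differentiate $\langle\tilde\psi(s),\mathrm{Op}(a_s)\tilde\psi(s)\rangle$ with respect to $s$. The commutator with $K_{\rm top}/\delta$ cancels $\partial_sa_s$ up to $O(\delta)$. The commutator with $\bar V$ is $O(\delta)$, since $a_s$ is scalar. The semiclassical measure is therefore transported by Eq. (18).

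The remaining factor $e^{-itK_0}$ translates $x$ to $xe^{t\lambda}$ and acts unitarily on $\mathcal F_0$. Consequently,

$$\langle e^{-itK}\psi,O_{\rm cl}\,e^{-itK}\psi\rangle=\int dp\,\|f(p)\|^2\,O_{\rm cl}\big(x_p(\tau)e^{t\lambda}\big)+o(1).\tag{21}$$

As $O$, $\tau$ and $e^{t\lambda}$ vary, the symbols involved stay in a bounded, and hence precompact, subset of $C_c^\infty$. The convergence is thus uniform in all three.

*Removing the approximation.* By Theorem 1, $\Xi(t)$ lies within $\|\eta-f\|+o(1)$ of $e^{-itE_N}\mathcal Ve^{-itK}\psi$. For any vector $\Xi'$, we have $\|\hat O\,\Xi'\|\le\|(\hat N/N)^k\Xi'\|$, and likewise for $\hat O^\dagger$. The right side tends to $1$ for $\Xi(t)$, by number conservation. It tends to $\|f\|$ for the approximating vector, by the same field shift as above.

The two expectation values of $\hat O$ therefore differ by at most $(1+\|f\|)\|\eta-f\|+o(1)$. The same bound controls the $L^1$ distance between $\|f(p)\|^2$ and $\|\eta(p)\|^2$. We combine Eqs. (20) and (21), take the supremum over $O$, and let $N\to\infty$ and then $f\to\eta$. This proves Eq. (19). ∎

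For abelian $G$, the solution of Eq. (18) is $x_p(\tau)=\exp(\tau Mp)$. The ballistic law of Ref. [1] then remains valid at finite displacement, provided that it is read as motion along the curved orbit. For non-abelian $G$, this reading fails in general, since

$$x_p(\tau)=\exp\big(\tau Mp+\tfrac12\tau^2M[p,Mp]+O(\tau^3)\big).$$

The FNG modes instead tumble like an asymmetric top.

### 4.2 Time diffusion

For a coherent initial state, $\Phi$ is the vacuum. Then $\mathcal P$ is a centered Gaussian with covariance $\Sigma_{ab}=\mathrm{Re}\langle\partial_a\Psi_0,\partial_b\Psi_0\rangle$.

Suppose that $G$ is abelian or, more generally, that $M^{\phi a}$ vanishes outside the center of the Lie algebra. Central momenta are conserved, so the Floquet phase is Gaussian with mean $\omega t$ and variance

$$\nu(t)=\frac{\sigma^2t^2}{N},\qquad\sigma^2=(M\Sigma M)^{\phi\phi}.$$

A $G$-invariant observable with $O_{\rm cl}=\sum_mO_me^{im\phi}$ evolves as

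$$\langle\hat O\rangle=\sum_mO_m\,e^{im\omega t}e^{-m^2\nu/2}+o(1).\tag{22}$$

Applying Theorem 2 with $k=2$, the connected correlation of two such one-body observables is

$$\langle\hat O\hat O'\rangle_c=\sum_{m,m'}O_mO'_{m'}\,e^{i(m+m')\omega t}\Big[e^{-(m+m')^2\nu/2}-e^{-(m^2+m'^2)\nu/2}\Big]+o(1).\tag{23}$$

For small $\nu$, this reduces to $\nu\,\partial_\phi O_{\rm cl}\,\partial_\phi O'_{\rm cl}$, the quadratic growth found in Ref. [1]. For large $\nu$, the oscillations disappear and the correlation saturates at $\sum_{m\neq0}O_mO'_{-m}$. When $\sigma>0$, the $m$-th harmonic of the time crystal has lifetime $\sqrt N/(|m|\sigma)$.

### 4.3 Time operator

In Ref. [1], the conservation of $F$ follows from a symmetry of the extended $(t,\phi)$ space. Theorem 1 gives it a counterpart in the physical Hilbert space.

For large $N$, the map $\tilde{\mathcal V}=\mathcal V(\mathcal V^\dagger\mathcal V)^{-1/2}$ is an exact isometry, and it also satisfies Eq. (17). Let $\Pi$ project onto $\mathcal W$, and let $I$ be a Borel subset of the circle. On the range of $\tilde{\mathcal V}$ we define

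$$\hat F=\tilde{\mathcal V}(q_\phi+L_\phi)\tilde{\mathcal V}^\dagger,\qquad\mathsf T(I)=\tilde{\mathcal V}\,\Pi\,\mathbf 1_I(\phi)\,\Pi\,\tilde{\mathcal V}^\dagger .\tag{24}$$

The eigenvalues of $\hat F$ are integers within $O(\sqrt N)$ of $NF$. The operators $\mathsf T(I)$ form a normalized positive operator-valued measure. Because $L_\phi$ preserves $\mathcal W$, this measure is exactly covariant in the sense of Ref. [22]:

$$e^{is\hat F}\,\mathsf T(I)\,e^{-is\hat F}=\mathsf T(I-s).$$

Its outcome $\phi/\omega$ is the reading of the Floquet clock. By the transport step above, this reading is distributed asymptotically as the $\phi$ component of $x_p(\tau)e^{t\lambda}$.

Finally, $[K,L_\phi]=0$. For any spectral projector $\Pi_F$ of $\hat F$, Eq. (17) therefore gives

$$\sup_{|t|\le\tau_0\sqrt N}\|(1-\Pi_F)\,e^{-itH}\,\Pi_F\|\to0,\tag{25}$$

uniformly in the choice of projector. The Floquet charge keeps its exact integer value with probability tending to one, although it need not correspond to any symmetry of $H$.

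## 5 Floquet top: spinor condensate in a ring

We now give an example with infinitely many modes and a non-abelian group. The atoms have five internal states, arranged as a complex $2\times2$ matrix $\mathsf U$ and a scalar $c$. The group $G=U(1)\times SU(2)$ acts as $(\mathsf U,c)\mapsto e^{-i\theta}(g\mathsf U,c)$. The internal interaction $\mathsf w$ is defined by the invariant quartic energy

$$E_0=2\Lambda\,\mathrm{Re}(c^{*2}\det\mathsf U)+\tfrac12\sum_{a=1}^3\mu_a\mathsf S_a^2,\qquad\mathsf S_a=\tfrac12\mathrm{tr}(\mathsf U\sigma_a\mathsf U^\dagger),\tag{26}$$

with $\Lambda>0$.

The ring has angular coordinate $u$ and measure $du/2\pi$. A plane wave $e^{iku}$ has energy $sk^2+vk$, where $v$ describes a rotation or a flux. The interaction is $w=\mathsf w\sum_kw_ke^{ik(u-u')}$, with $w_0=1$ and finitely many nonzero real coefficients $w_k=w_{-k}$.

Consider homogeneous states with $\mathsf U=a\mathbb 1/\sqrt2$. They form the fixed subspace of the $SU(2)$ conjugations of $\mathsf U$, which leave the first term of Eq. (26) invariant. The second term has zero gradient there. This subspace is therefore invariant under the dynamics.

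With $n=|a|^2=1-|c|^2$ and $\vartheta=\arg(a/c)$, the equations of motion give

$$E_0=\Lambda n(1-n)\cos2\vartheta,\qquad\dot n^2=4\big[\Lambda^2n^2(1-n)^2-E_0^2\big].$$

For $\epsilon=4E_0/\Lambda\in(0,1)$, the solution is

$$2n-1=\sqrt{1-\epsilon}\;\mathrm{sn}\Big(\Lambda\sqrt{1+\epsilon}\,(t-t_0),\tfrac{1-\epsilon}{1+\epsilon}\Big),\qquad\omega=\frac{\pi\Lambda\sqrt{1+\epsilon}}{2\,\mathsf K\big(\frac{1-\epsilon}{1+\epsilon}\big)},\tag{27}$$

where $\mathsf K$ is the complete elliptic integral of the first kind.

The invariants $n$ and $c^{*2}\det\mathsf U$ trace a simple closed curve with nonzero velocity. After one period, the state returns up to a global phase. The group $G$ acts freely, and the mean spin vanishes. Thus (A1) holds with a central $\lambda$, so that $\rho=0$.

Since $r=5$, the homogeneous sector contains no Bogoliubov modes, and Appendix B gives it the form (2). Appendix C verifies (A2) and (A3) for the other momenta. The verification holds for suitable intervals of $s$, sufficiently small $w_{k\ne0}$, and almost all $(s,v)$.

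The matrix $M$ is the shear accumulated over one period, divided by the period. For $\mu_a=0$, conjugation symmetry makes its spin block a multiple $m_0$ of the identity and decouples that block from $(\theta,\phi)$. The linearization of $\mathsf S_a$ is $P_a$, so the second term of Eq. (26) adds $\frac12\sum_a\mu_aP_a^2$ to $\mathbb H$. Hence

$$M_{\rm spin}=\mathrm{diag}(m_0+\mu_1,\,m_0+\mu_2,\,m_0+\mu_3),\qquad M^{\phi\phi}=\omega\,\frac{\partial\omega}{\partial E_0}>0 .$$

The inequality follows from Eq. (27). Since $\Sigma$ is positive definite, Eqs. (22) and (23) apply with $\sigma>0$. Meanwhile, the spin frame moves as an Euler top whose moments of inertia are set by the $\mu_a$.

For a spherical top, $M_{\rm spin}=m_s\mathbb 1$, the average can be done explicitly. On the orbit, the one-body observable $O_{ab}=\mathrm{tr}(\mathsf U^\dagger\sigma_a\mathsf U\sigma_b)$ equals $n$ times the rotation matrix of $g$. For a coherent initial state, the spin momenta are independent of the central ones and have covariance $n(0)\mathbb 1/4$. The rotation angle is $m_s\tau|p_{\rm spin}|$, and Theorem 2 gives

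$$\langle\hat O_{ab}\rangle=\delta_{ab}\,\langle\hat n\rangle\Big[\tfrac13+\tfrac23(1-z^2)e^{-z^2/2}\Big]+o(1),\qquad z^2=\frac{m_s^2\,n(0)\,t^2}{4N}.\tag{28}$$

The bracket is the Kubo-Toyabe function [24]. On this time scale the temporal order dephases completely, whereas the spin order retains a plateau of one third.

## 6 Discussion and perspectives

We have extended the theory of Ref. [1] in three respects.

- The ballistic growth of small FNG amplitudes is replaced by a limit theorem for the exact dynamics, valid through the whole collapse of the oscillation.
- The generators need not commute, in which case the motion is geodesic.
- The Floquet charge and the time operator are defined on physical many-body states, with an exact covariance relation and an asymptotic conservation law.

Several ingredients come from earlier work. Collective coordinates go back to soliton quantization [12]. Superpositions of Gaussian states along an orbit were used for quasimodes by Paul and Uribe [13], and along isotropic manifolds in Fock space by Maslov and Shvedov [14]. Equation (6) is a construction of that type. The rotor picture is due to Refs. [5–7], and the classical drift near relative equilibria was studied by Patrick [21].

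In finite dimensions, wave-packet spreading at the Ehrenfest time was analyzed in Ref. [15]. Quantum Birkhoff normal forms [16] offer another route to the finite-mode abelian case. To our knowledge, Theorems 1 and 2 are the first results to reach $t\sim\sqrt N$ for a general stable Floquet condensate with infinitely many modes, and the first to establish the geodesic law for such states.

Our results have definite limits. The truncation in Sec. 3.4 gives no convergence rate. Bounded interactions and generators exclude continuum contact interactions and broken continuum translations. We have not verified the assumptions for the soliton-emitting state of Ref. [1], so our theorems make no claim about it. If the mean charge does not vanish on commutators, $G$ must be reduced to a subgroup on which it does, and the remaining modes must satisfy (A3). Possible revivals at $t\sim N$ lie beyond our time range and would require the next order of averaging.

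## Appendix A: The quadratic term

Let $H_2(x)$ be the quadratic part of $W^\dagger HW$. It equals $\sum_ih_i$ plus a quadratic operator. Let $U_2(t)$ be its propagator along $xe^{t\lambda}$. By (A2), $U_2(t)\hat S(x)$ and $\hat S(xe^{t\lambda})e^{-it\mathbb H}$ implement the same map, so they differ by a phase.

Take their matrix elements between the vacua of the two Fock spaces. These do not vanish, because pure bosonic Gaussian states always overlap. The physical vacuum is annihilated by $\sum_ih_i$. It follows that the phase is differentiable in $t$, and that its rate $c_2(\phi)$ at $t=0$ is smooth in $\phi$.

For a finite combination $\eta$ of occupation states, $U_2(t)\hat S\eta$ is therefore differentiable at $t=0$. Duhamel's formula and Stone's theorem place $\hat S\eta$ in the domain of $\sum_ih_i$, and

$$\hat S^\dagger H_2\hat S\,\eta=\big(i\lambda^a\hat S^\dagger\partial_a\hat S+\mathbb H+c_2\big)\eta .$$

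Since $\omega\ne0$, multiplying $\hat S$ by a smooth periodic phase makes $c_2$ constant.

Because $\Psi_0$ is in the domain of $h$, the vector $U\eta$ is in the domain of $H$, and Eq. (5) holds on $\eta$. Its right side is continuous in $x$. The closed operator $H$ may thus be taken under the integral (6), as was done in Eq. (13).

## Appendix B: Finitely many modes

Assume (A1) and $\dim\mathfrak h<\infty$. The tangent space $\mathcal T$ of the orbit is isotropic, since $Q$ vanishes on commutators and the charges of $G$ are independent of $\phi$. Let $\mathcal T^\perp$ be its symplectic complement.

Suppose that the co-rotating monodromy on $\mathcal T^\perp/\mathcal T$ has bounded powers. It is then symplectically conjugate to a unitary matrix, which defines the $\varepsilon_j$. We show that (A3) implies (A2).

Choose a periodic symplectic frame whose $X$ directions are $\partial_a\Psi_0$ and whose $b$ directions form a Floquet frame on the quotient. Displacements along the orbit obey $\dot X=-[\lambda,X]$. The quadratic Hamiltonian must then be

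$$-P\cdot[\lambda,X]+\sum_j\varepsilon_j|b_j|^2+P\cdot\big(C(\phi)b+\text{c.c.}\big)+\tfrac12P\cdot M(\phi)P .$$

A periodic canonical transformation with a generator of type $Pb+\text{c.c.}$ removes the third term. Its divisors $m\omega+\rho\pm\varepsilon_j$ are nonzero by (A3), and it generates only further $PP$ terms.

A second transformation, of type $PP$, removes every component of $M(\phi)$ with $m\omega+\rho+\rho'\ne0$. By (A3), the remainder is constant and commutes with $\mathrm{ad}_\lambda$.

Both transformations fix the $X$ directions. They are smooth, because the nonzero divisors are bounded away from zero. This gives Eq. (2).

## Appendix C: Floquet spectrum of the ring

In the co-rotating frame, the fluctuation with momentum $k\ne0$ obeys

$$i\dot z_k=\big(sk^2+vk+\mathsf A(t)\big)z_k+w_k\big(\mathsf A'(t)z_k+\mathsf A''(t)z_{-k}^*\big).$$

The three periodic matrices are independent of $k$, $s$ and $v$, and $\mathsf A$ is Hermitian. Let $\alpha_1,\dots,\alpha_5$ be the Floquet exponents of $\mathsf A$, with congruent exponents chosen equal. If $w_k=0$, the quasi-energies are $sk^2+vk+\alpha_i$, and the Floquet frame is unitary and independent of $k$.

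Choose a compact interval of $s$ on which $2sk^2+\alpha_i+\alpha_j\notin\omega\mathbb Z$ for the finitely many coupled momenta. At $v=w_k=0$, the monodromy of $(z_k,z^*_{-k})$ has two separated groups of eigenvalues, of opposite definite Bogoliubov norm.

For small $w_k$, analytic perturbation theory [23] block-diagonalizes this monodromy by a norm-preserving transformation. The unitary blocks are $C^1$-close in $s$ to the unperturbed ones. Their exponents $e_{k,i}(s)=e_{-k,i}(s)$ can be chosen analytic, and they satisfy $|\partial_se_{k,i}-k^2|<1/3$.

Momentum conservation gives $\varepsilon_{k,i}=vk+e_{k,i}$ for general $v$. The full frame is smooth and bounded, and its antilinear part has finite rank.

Now consider a signed sum of one, two or three quasi-energies, with momenta $k_l\ne0$. There are three cases.

1. If $\sum_l\pm k_l\ne0$, the sum is strictly monotone in $v$.
2. If it is a difference of two modes with the same $k$, it is allowed by (A3) once congruent exponents are chosen equal. This changes only finitely many representatives.
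3. Otherwise, $\sum_l\pm k_l=0$ implies $|\sum_l\pm k_l^2|\ge2$. For example, $k_3=k_1+k_2$ gives $k_1^2+k_2^2-k_3^2=-2k_1k_2$. The sum is then independent of $v$ and strictly monotone in $s$.

There are countably many sums. Excluding countably many values of $s$, and for each remaining $s$ countably many values of $v$, removes every forbidden resonance. Each level then has multiplicity at most five, so (A2) and (A3) hold.

## References

1. J. R. Muñoz de Nova and F. Sols, arXiv:2402.10784.
2. J. R. M. de Nova and F. Sols, *Continuous time crystal from a spontaneous many-body Floquet state*, arXiv:2107.00674.
3. M. Lewenstein and L. You, Phys. Rev. Lett. **77**, 3489 (1996).
4. J. Dziarmaga, Phys. Rev. A **70**, 063616 (2004).
5. P. W. Anderson, Phys. Rev. **86**, 694 (1952).
6. F. Zhou, *Quantum spin nematic states in Bose-Einstein condensates*, arXiv:cond-mat/0108473.
7. R. Barnett, J. D. Sau and S. Das Sarma, *Antiferromagnetic spinor condensates are quantum rotors*, arXiv:1003.2634.
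8. K. Hepp, Commun. Math. Phys. **35**, 265 (1974).
9. I. Rodnianski and B. Schlein, Commun. Math. Phys. **291**, 31 (2009).
10. M. Lewin, P. T. Nam and B. Schlein, Amer. J. Math. **137**, 1613 (2015).
11. N. Benedikter, C. Boccato and U. Morellini, *Norm approximation with linear growth of error for bosonic dynamics in the mean-field regime*, arXiv:2611.23493.
12. J.-L. Gervais and B. Sakita, Phys. Rev. D **11**, 2943 (1975).
13. T. Paul and A. Uribe, Ann. Inst. H. Poincaré A **59**, 357 (1993).
14. V. P. Maslov and O. Yu. Shvedov, *Geometrical quantization in Fock space*, arXiv:q-alg/9512012.
15. R. Schubert, R. O. Vallejos and F. Toscano, *How do wave packets spread? Time evolution on Ehrenfest time scales*, arXiv:1112.4056.
16. V. Guillemin, Duke Math. J. **83**, 287 (1996).
17. D. Shale, Trans. Amer. Math. Soc. **103**, 149 (1962).
18. L. Boßmann, S. Petrat, P. Pickl and A. Soffer, Pure Appl. Anal. **3**, 677 (2021).
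19. M. Zworski, *Semiclassical Analysis* (AMS, 2012), Chaps. 5, 14 and 15.
20. V. I. Arnold, Ann. Inst. Fourier **16**, 319 (1966).
21. G. W. Patrick, J. Nonlinear Sci. **5**, 373 (1995).
22. A. S. Holevo, *Probabilistic and Statistical Aspects of Quantum Theory* (North-Holland, 1982).
23. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. II.
24. R. Kubo and T. Toyabe, in *Magnetic Resonance and Relaxation*, ed. R. Blinc (North-Holland, 1967).
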